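\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
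\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bias}{bias}

\begin{document}

\title[Universality with concentrated residue]{A sharp universality criterion for the cokernel of a polynomial of a random integral matrix with concentrated residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(t)\in\Zp[t]$ be monic, and let $X=X_0+pB$ be a random matrix over $\Zp$ with a fixed residue $A$. Cheong and Huang computed the distribution of $\cok(P(X))$ when $B$ is Haar-random, and when $A$ is block triangular and one block of $B$ is Haar-random. We allow any $A$ and any $B$ with independent $\ep$-balanced entries. Let $w$ be the least number of nonzero entries of a nonzero matrix that commutes with $A$ and is killed by $P(A)$. We show that the formula of Cheong and Huang holds up to an error $O(e^{-c\ep w})$. For fixed $\cok(P(A))$, it holds in the limit for all such $B$ and all $P$ with a given reduction if and only if $\ep w\to\infty$. For a typical residue the threshold is $\ep\asymp n^{-2}$. When $P$ is square-free modulo $p$ and $\ep$ is fixed, we classify all sequences of residues for which universality holds in total variation. The main tool is an estimate for exponential sums of $p$-adic power series on the Boolean cube.
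\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let $\M_n(\Zp)$ be the ring of $n\times n$ matrices over the $p$-adic integers. Friedman and Washington \cite{FW} found the distribution of the cokernel of a Haar-random element of $\M_n(\Zp)$. Wood \cite{Woo} showed that its limit hardly depends on the distribution of the entries. Call a random element of $\Zp$ \textbf{$\ep$-balanced} if no residue class modulo $p$ has probability more than $1-\ep$.

\begin{thm}[Wood]\label{wood}
Fix $\ep>0$ and a finite abelian $p$-group $G$. If $X_n\in\M_n(\Zp)$ has independent $\ep$-balanced entries, then
\[\lim_{n\to\infty}\Prob(\cok(X_n)\simeq G)=\frac1{|\Aut(G)|}\prod_{i\geq1}(1-p^{-i}).\]
\end{thm}

We study matrices whose residue is not random at all. Fix a monic $P(t)\in\Zp[t]$ of degree $d\geq1$, put $R:=\Zp[t]/(P(t))$, and denote reduction modulo $p$ by a bar. Then $\cok(P(X))$ is an $R$-module on which $t$ acts as $X$. Given $A\in\M_n(\Fp)$, we write
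\[N:=\cok(\bar P(A)),\]
and we let $b$ be the least number of generators of the $\Fp[t]$-module $N$. Let $X_0\in\M_n(\Zp)$ be any deterministic lift of $A$. We call $X=X_0+pB$ the \textbf{Haar lift} of $A$ if $B$ is Haar-random, and an \textbf{$\ep$-balanced lift} of $A$ if $B$ has independent $\ep$-balanced entries.

The Haar lift was treated in special cases in \cite{FW,CK,CLS}, and in general by Cheong and Huang \cite[Theorem 1.7]{CH}, who thereby proved a conjecture of Cheong and Kaplan. Factor $\bar P=\prod_j\bar P_j^{m_j}$ into powers of distinct monic irreducibles. Put $\kappa_j:=\Fp[t]/(\bar P_j)$, and let $u_j$ be the number of summands $\Fp[t]/(\bar P_j^{m_j})$ of $N$.

\begin{thm}[Cheong and Huang]\label{haar}
Let $X$ be the Haar lift of $A$, let $G$ be a finite $R$-module, and write $\mu_N(G):=\Prob(\cok(P(X))\simeq_RG)$. If $G/pG\simeq_R N$ and $|\Hom_R(G,\kappa_j)|=|\Ext^1_R(G,\kappa_j)|$ for all $j$, then
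\[\mu_N(G)=\frac{|\Aut_R(N)|}{|\Aut_R(G)|}\prod_j\prod_{i=1}^{u_j}(1-|\kappa_j|^{-i}).\]
In all other cases $\mu_N(G)=0$.
\end{thm}

Their universality theorem \cite[Theorem 1.8]{CH} gives the same formula for $B$ with independent entries, provided that
\begin{equation}\label{block}
A=\begin{bmatrix}J&*\\0&J'\end{bmatrix},\qquad \bar P(J)\text{ is invertible},\qquad J'\in\M_r(\Fp),\quad r=\dim_{\Fp}N,
\end{equation}
and the bottom-right $r\times r$ block of $B$ is Haar-random. Pointing to the residue $\diag(1,\dots,1,0)$, they suggest that little more can be expected. We show that for almost all residues no Haar-random entry is needed, and we identify the obstruction for the others.

\begin{defn}
A \textbf{codeword} is a matrix $C\in\M_n(\Fp)$ with $AC=CA$ and $\bar P(A)C=0$. Its \textbf{weight} is the number of its nonzero entries. We write $w(A)=w_P(A)$ for the least weight of a nonzero codeword, with $\min\emptyset=\infty$.
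\end{defn}

For a random lift $X$ of $A$, let $D_k(X)$ be the total variation distance between the distribution of the $R$-module $\cok(P(X))\otimes\bZ/p^k\bZ$ and the corresponding distribution for the Haar lift. Define $D_\infty(X)$ in the same way using $\cok(P(X))$ itself. By Nakayama's lemma,
\begin{equation}\label{pointwise}
|\Prob(\cok(P(X))\simeq_RG)-\mu_N(G)|\leq D_k(X)\qquad\text{if }p^{k-1}G=0.
\end{equation}
We say that $P$ \textbf{factors fully} if it is a product of monic polynomials with irreducible, not necessarily distinct, reductions. This is automatic if $\bar P$ is square-free, and every $\bar P$ has such a lift. Below, $k\geq2$ is an integer, and $K,c$ are positive constants that depend only on $p,d,b,k$. Our main theorem is as follows.

\begin{thm}\label{main}
Let $n\geq1$, $A\in\M_n(\Fp)$, and $\ep>0$.
\begin{enumerate}
\item Every $\ep$-balanced lift $X$ of $A$ satisfies $D_k(X)\leq Ke^{-c\ep w(A)}$.
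\item If $P$ factors fully and $\ep\leq1/3$, then some $\ep$-balanced lift $X$ of $A$ satisfies $D_k(X)\geq K^{-1}e^{-4\ep w(A)}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{criterion}
Fix $\bar P$ and $N$. Let $A_n\in\M_n(\Fp)$ satisfy $\cok(\bar P(A_n))\simeq N$, and let $0<\ep_n\leq1/3$. The following are equivalent:
\begin{enumerate}
\item $\ep_nw(A_n)\to\infty$.
\item For every monic lift $P$ of $\bar P$, all $\ep_n$-balanced lifts $X_n$ of $A_n$, and every finite $R$-module $G$,
\[\lim_{n\to\infty}\Prob(\cok(P(X_n))\simeq_RG)=\mu_N(G).\]
\item The assertion of (2) holds for one lift $P$ that factors fully.
\end{enumerate}
\end{cor}

\begin{exmp}
For $P=t$ and $A=\diag(1,\dots,1,0)$ we have $w(A)=1$. This is far from typical. Choose $A$ uniformly among the matrices with a given $N$. The left and right kernels of $\bar P(A)$ are then uniformly distributed subspaces of fixed dimension. With probability $1-O(e^{-cn})$, all their nonzero vectors have at least $n/3$ nonzero coordinates. These kernels contain the rows and the columns of any codeword, so $w(A)\geq n^2/9$. For such residues the error is $O(e^{-c\ep n^2})$, and the criterion reads $n^2\ep_n\to\infty$.
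\end{exmp}

For an individual $P$ that does not factor fully, some codewords can be harmless. If $P=t^2-p$ and $A=\diag(1,\dots,1,0)$, then $\cok(P(X))\simeq\Fp$ for every lift $X$. Call a codeword $C$ \textbf{liftable} if $A$ and $C$ have commuting lifts $\tilde A,\tilde C\in\M_n(\bZ/p^2\bZ)$ with $P(\tilde A)\tilde C=0$. Let $w^\sharp(A)$ be the least weight of a nonzero liftable codeword. It equals $w(A)$ when $P$ factors fully (Lemma \ref{compare}).

\begin{thm}\label{ramified}
Suppose $b<p$, which holds for every $p$ if $N$ is cyclic. Then both bounds of Theorem \ref{main} hold for every monic $P$, with $w^\sharp(A)$ in place of $w(A)$.
\end{thm}

The next theorem allows entries with different amounts of randomness, and linear relations among them.

\begin{thm}\label{general}
Let $X=X_0+p\sum_{e\in E}z_eH_e$, where $E$ is finite, the $H_e\in\M_n(\Zp)$ are deterministic, and the $z_e\in\Zp$ are independent. Suppose that $z_e$ is $\ep_e$-balanced, where $\ep_e\geq0$. For a codeword $C$ put $\supp(C):=\{e:\tr(C\bar H_e)\neq0\}$, and let $w_*:=\min_{C\neq0}\sum_{e\in\supp(C)}\ep_e$.
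\begin{enumerate}
\item If for every nonzero codeword $C$ some $z_e$ with $e\in\supp(C)$ is Haar-random, then $D_\infty(X)=0$.
\item If $p$ is odd, then $D_k(X)\leq Ke^{-cw_*}$.
\item Suppose that $P$ factors fully and that each $z_e\in\{0,1\}$ has mean $\ep_e\leq1/3$. Then $D_k(X)\geq K^{-1}e^{-4w_*}$ for some choice of $X_0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (1) contains \cite[Theorem 1.8]{CH}. Indeed, under \eqref{block}, the equations $C\bar P(A)=\bar P(A)C=0$ force a codeword with zero bottom-right block to vanish. For arbitrary $A$, the codewords form a space of dimension $\dim_{\Fp}\End_R(N)$ (see \S\ref{lin}). Hence this many well-placed Haar-random entries give the exact formula. For cyclic $N$ this is $r$ entries instead of $r^2$. If $P$ factors fully, Lemma \ref{visible}(3) shows that with fewer Haar-random entries the formula fails for some values of the other entries.
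\end{rmk}

\begin{rmk}\label{two}
Part (2) is false for $p=2$, although Theorem \ref{main} is true there. Let $P=t$, let $\Pi$ be the matrix of an $n$-cycle, and let $X=\Pi+\diag(2z_1-1,\dots,2z_n-1)$ with fair bits $z_i$. The only nonzero codeword is the all-ones matrix, so $w_*=n/2$. But $\det X\in\{0,\pm2\}$, so $\cok(X)$ is never $\bZ/4\bZ$, whereas $\mu_N(\bZ/4\bZ)=1/4$.
\end{rmk}

Finally, in the square-free setting of the Cheong--Kaplan conjecture, we remove every assumption on the residues. The case $P=t$, $A_n=0$ recovers Theorem \ref{wood}.

\begin{thm}\label{unbounded}
Suppose that $\bar P$ is square-free. Fix $0<\ep\leq1/3$, and let $A_n\in\M_n(\Fp)$ be arbitrary. Then $D_\infty(X_n)\to0$ for all sequences of $\ep$-balanced lifts $X_n$ of $A_n$ if and only if
\[\dim\ker\bar Q(A_n)+w_Q(A_n)\to\infty\]
for every non-constant monic divisor $Q$ of $P$.
\end{thm}

\subsection{Relation to past work and remaining questions}
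Cheong and Yu \cite{CY} extended Theorem \ref{wood} to $\cok(P(X))$. Jung, Lee, and Yu \cite{JLY} showed that the threshold for $\ep$ in Theorem \ref{wood} is $(\log n)/n$. Kang, Lee, and Yu \cite{KLY} and Rajagopal \cite{Raj} allow many entries to be fixed or arbitrary. These results all use the randomness of $X$ modulo $p$. For a fixed residue, the strongest earlier result we know is \cite[Theorem 1.8]{CH}.

We leave two cases unsettled. For an individual $P$ that does not factor fully, with $b\geq p$, we prove only the sufficient condition in Theorem \ref{main}(1). We also have no analogue of Theorem \ref{unbounded} when $\bar P$ has repeated factors.

\subsection{Methods and outline}
We do not use moments. In \S\ref{upper} we combine Lee's linearization \cite{Lee} with a Schur complement and a stationary phase argument. This reduces the upper bounds to an exponential sum estimate, which we prove in \S\ref{diff}. That proof uses three known ideas. The first is the bias of a multilinear form \cite{GW,Lov}. The second is the effect of multiplication by $p$ on the multilinear form of a nonclassical polynomial, due to Tao and Ziegler \cite{TZ}. The third is passage to an extension field, as in \cite{ChY,MZ}. (For polynomials over $\Fp$ with restricted variables, see \cite{GK}.) In \S\ref{even} we show that the cancellation of Remark \ref{two} cannot occur when all entries are $\ep$-balanced. The lower bounds and Theorem \ref{ramified} are proved in \S\ref{lower}, and Theorem \ref{unbounded} in \S\ref{last}.

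\section{Proofs of the upper bounds from an exponential sum estimate}\label{upper}

If $N=0$, then $\cok(P(X))=0$ and there is no nonzero codeword. We therefore assume $b\geq1$. Since $\det P(X)$ is a nonzero polynomial in $X$, the cokernel for the Haar lift is almost surely finite. Thus $\mu_N$ is a probability measure on a countable set, and pointwise convergence to it implies convergence in total variation.

\subsection{Linearization and codewords}\label{lin}
We use two known facts. First, $\cok(P(X))\simeq_R\cok_R(X-tI)$ \cite{Lee}. Second, two matrices of the same size over a Noetherian local ring have isomorphic cokernels only if they differ by invertible row and column operations \cite[Lemma 3.12]{CH}. The latter applies to $R/p^kR$, one local factor at a time.

Let $\bar Q_1\mid\dots\mid\bar Q_b\mid\bar P$ be the invariant factors of $N$. Put $M:=\M_b(R)$ and $\bar S:=\diag(\bar Q_1,\dots,\bar Q_b)\in\bar M$. Over $\bar R$, the matrix $A-tI$ is equivalent to $\diag(I_{n-b},\bar S)$. Lifting the equivalence and clearing the off-diagonal blocks, we get $g,h\in\GL_n(R)$ and a lift $S_0$ of $\bar S$ with
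\[g(X_0-tI)h=\diag(I_{n-b},S_0).\]
Write $g=\left[\begin{smallmatrix}U_0\\U\end{smallmatrix}\right]$ and $h=[V_0\ \ V]$, where $U$ has $b$ rows and $V$ has $b$ columns, and put $\Gamma:=V_0U_0$. For $X=X_0+pB$, the Schur complement of the top-left block of $g(X-tI)h$ is
\[S_0+pUBV-p^2UBV_0(I+pU_0BV_0)^{-1}U_0BV=S_0+pY(B),\]
where
\begin{equation}\label{Y}
Y(B):=UB(I+p\Gamma B)^{-1}V=UBV-pUB\Gamma BV+\cdots.
\end{equation}
So there are $g_B\equiv g$ and $h_B\equiv h\pmod p$ with $g_B(X-tI)h_B=\diag(I,S_0+pY(B))$. In particular, $\cok(P(X))\simeq_R\cok(S_0+pY(B))$.

\begin{lem}\label{tangent}
Let $X=X_0+pB$ and $S=S_0+pY(B)$. Sending $H$ to the bottom-right block of $g_BHh_B$ induces an isomorphism
\[\M_n(\Zp)\big/\big([X,\M_n(\Zp)]+P(X)\M_n(\Zp)\big)\simeq M/(SM+MS).\]
\end{lem}

\begin{proof}
Put $Z=X-tI$. The same rule identifies $\M_n(R)/(Z\M_n(R)+\M_n(R)Z)$ with the right-hand side. The map $\sum t^iH_i\mapsto\sum X^iH_i$ identifies $\M_n(R)/Z\M_n(R)$ with $\M_n(\Zp)/P(X)\M_n(\Zp)$, and its inverse is induced by inclusion. It sends $t^iHZ$ to $(X^iH)X-X(X^iH)$, so it takes $\M_n(R)Z$ onto the image of $[X,\M_n(\Zp)]$.
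\end{proof}

Reducing modulo $p$, we obtain a surjection
\[\pi:\M_n(\Fp)\to T:=\bar M/(\bar S\bar M+\bar M\bar S),\qquad H\mapsto\bar UH\bar V.\]
Under the trace pairing, the annihilator of its kernel is the space of codewords. Hence codewords $C$ correspond bijectively to linear functionals $\lambda_C:T\to\Fp$, by $\lambda_C(\pi(H))=\tr(CH)$. We also regard $\lambda_C$ as a functional on $M$. Since $T=\bigoplus_{i,j}\Fp[t]/(\bar Q_{\min(i,j)})$, its dimension is $\dim_{\Fp}\End_R(N)$.

\subsection{Fourier expansion}
Let $\psi(x)=e^{2\pi ix}$ on $\mathbb{Q}_p/\Zp=\bZ[1/p]/\bZ$. Let $F$ be a $[0,1]$-valued function on isomorphism classes of $R/p^kR$-modules, and put $\Phi(Y):=F(\cok(S_0+pY)\otimes\bZ/p^k\bZ)$. This is a function on $M/p^{k-1}M$, so
\[\Phi(Y)=\sum_\xi\hat\Phi(\xi)\psi(\xi(Y)),\qquad|\hat\Phi(\xi)|\leq1,\]
where $\xi$ runs over $\Hom(M,p^{1-k}\Zp/\Zp)$. We call $\xi\neq0$ a \textbf{frequency} if $\hat\Phi(\xi)\neq0$ for some $F$.

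\begin{lem}\label{phase}
If $\xi$ is a frequency of order $p^a$, then $p^{a-1}\xi=\lambda_C/p$ for a nonzero codeword $C$, which we call the \textbf{leading codeword} of $\xi$.
\end{lem}

\begin{proof}
Let $u\in M$. Multiplying $S_0+pY$ on the left by $I+p^au$ sends $Y$ to $(I+p^au)Y+p^{a-1}uS_0$. This preserves $\Phi$ and the Haar measure, and it adds $p^{a-1}\xi(uS_0)$ to $\xi(Y)$. Since $\hat\Phi(\xi)\neq0$, we get $p^{a-1}\xi(uS_0)=0$. In the same way $p^{a-1}\xi(S_0u)=0$, so $p^{a-1}\xi$ factors through $T$.
\end{proof}

Call a series \textbf{admissible} if it has the form
\[f=f_0+f_1+pf_2+p^2f_3+\cdots,\]
where $f_i$ is a homogeneous polynomial of degree $i$ over $\Zp$. Affine substitutions over $\Zp$ preserve admissibility, and translations do not change $f_i$ modulo $p$ for $i\geq1$. Write a frequency of order $p^a$ as $\xi=\ell/p^a$, with $\ell:M\to\Zp$ linear. By \eqref{Y}, the series $f:=\ell\circ Y$ is admissible, and
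\begin{equation}\label{f}
\xi(Y(B))=f(B)/p^a,\qquad f_1(B)\equiv\tr(C\bar B)\pmod p,\qquad f_2(B)=-\ell(UB\Gamma BV).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}(1)]
Let $\xi$ be a frequency with leading codeword $C$, and choose $e\in\supp(C)$ with $z_e$ Haar-random. Adding $p^{a-1}$ to $z_e$ preserves the distribution of $B=\sum z_eH_e$. By \eqref{f}, it multiplies $\psi(\xi(Y(B)))$ by $\psi(\tr(C\bar H_e)/p)\neq1$. Hence $\bE\,\psi(\xi(Y(B)))=0$, and $\bE\,\Phi(Y(B))=\hat\Phi(0)$. The argument applies to the Haar lift as well. So $D_k(X)=0$ for all $k$, and we conclude by \eqref{pointwise}.
\end{proof}

As $\hat\Phi(0)$ is the mean for the Haar lift, every random $B$ satisfies
\begin{equation}\label{fourier}
D_k(X_0+pB)\leq\sum_{\text{frequencies }\xi}|\bE\,\psi(\xi(Y(B)))|,
\end{equation}
and the sum has at most $p^{kdb^2}$ terms.

\subsection{The exponential sum estimate}
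Let $f$ be admissible in variables indexed by a finite set $E$, and let $a\geq1$. We define a symmetric $E\times E$ matrix $\beta$ over $\Fp$. Its diagonal entries are the coefficients of $f_1$. If $p=2$ and $a\geq2$, its off-diagonal entry $\beta_{ee'}$ is the coefficient of $y_ey_{e'}$ in $f_2(y)$. In all other cases $\beta$ is diagonal.

\begin{thm}\label{expsum}
Let $y_e\in\{0,1\}$ be independent with mean $1/p$, and let $c_0:=p^{-1}(2a)^{-a(p-1)}$. Then
\[|\bE\,\psi(f(y)/p^a)|\leq e^{-c_0\rk\beta}.\]
\end{thm}

The proof is postponed to \S\ref{diff}. We write $\beta[\cE]$ for the principal submatrix indexed by $\cE\subset E$.

\begin{cor}\label{balanced}
Let the $z_e$ be independent and $\ep_e$-balanced. Let $\cE$ contain each $e$ independently with probability $\ep_e$. Then
\begin{equation}\label{active}
|\bE\,\psi(f(z)/p^a)|\leq\bE\,e^{-c_0\rk\beta[\cE]}.
\end{equation}
If the off-diagonal part of $\beta$ has rank at most $L$, then
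\begin{equation}\label{lowrank}
|\bE\,\psi(f(z)/p^a)|\leq\exp\Big(c_0L-\frac{c_0}2\sum_{e:\,\beta_{ee}\neq0}\ep_e\Big).
\end{equation}
The last hypothesis holds if $f_2$ is a quadratic form over $\Zp$ in $L$ linear forms over $\Zp$.
\end{cor}

\begin{proof}
Suppose $\ep_e>0$. Let $\nu_1$ be the distribution of $z_e$ conditioned on a most likely residue class, and $\nu_0$ its distribution conditioned on the complement. These events have probabilities at least $1/p$ and $\ep_e$, respectively. So the distribution of $z_e$ dominates $\ep_e(\frac1p\nu_1+(1-\frac1p)\nu_0)$.

We may therefore sample $z$ as follows. First choose $\cE$. For $e\notin\cE$, draw $z_e$ from the normalized remainder. For $e\in\cE$, draw $z_e^0,z_e^1$ from $\nu_0,\nu_1$ and put $z_e=z_e^0+(z_e^1-z_e^0)y_e$. Condition on everything except the $y_e$. Since $z_e^1-z_e^0$ is a unit, we get an admissible series in $(y_e)_{e\in\cE}$ whose matrix has the same rank as $\beta[\cE]$. Theorem \ref{expsum} gives \eqref{active}.

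For \eqref{lowrank}, use $\rk\beta[\cE]\geq\#\{e\in\cE:\beta_{ee}\neq0\}-L$ and $1-e^{-c_0}\geq c_0/2$. The off-diagonal part of $\beta$ is either zero or the polar form of $f_2$ modulo $2$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2)]
For odd $p$ the matrix $\beta$ is diagonal. Substitute $B=\sum z_eH_e$ in \eqref{f}, and apply \eqref{lowrank} with $L=0$ to each term of \eqref{fourier}.
\end{proof}

For $p=2$ we need one more lemma, proved in \S\ref{even}.

\begin{lem}\label{rank}
Let $I,J$ be finite sets and $\theta:J\times I\to\bF_2$ a function. Let $\beta$ be the matrix indexed by $I\times J$ with entries
\begin{equation}\label{beta}
\beta_{(i,j),(i',j')}=\mathbf 1_{(i,j)=(i',j')}+\theta(j,i')+\theta(j',i).
\end{equation}
Let $\cE$ contain each point of $I\times J$ independently with probability $\ep$, and put $\nu=\ep|I||J|$. Then $\Prob(\rk\beta[\cE]\leq c_1\nu)\leq K_1e^{-c_1\nu}$ for absolute constants $K_1,c_1>0$.
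\end{lem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By \eqref{fourier}, it suffices to show that a frequency whose leading codeword $C$ has weight $w$ satisfies
\begin{equation}\label{each}
|\bE\,\psi(\xi(Y(B)))|\leq Ke^{-c\ep w}.
\end{equation}
This follows from \eqref{lowrank} unless $p=2$ and $a\geq2$, which we now assume.

Group the row indices $i$ by the $i$-th column of $\bar U$, and the column indices $j$ by the $j$-th row of $\bar V$. This partitions the positions of $B$ into at most $4^{db}$ rectangles. On each of them, the coefficient $C_{ji}$ of $B_{ij}$ in $\bar f_1$ is constant. Choose a rectangle $I\times J$ on which it is $1$, with $|I||J|\geq4^{-db}w$. Let $u$ and $v$ be the corresponding column of $\bar U$ and row of $\bar V$. By \eqref{f}, the matrix $\beta[I\times J]$ has the form \eqref{beta} with $\theta(j,i')=\lambda_C(u\bar\Gamma_{ji'}v)$. Now \eqref{active} and Lemma \ref{rank} give \eqref{each}.
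\end{proof}

\section{Finite differences and proof of Theorem \ref{expsum}}\label{diff}

If $p=2$ and $a=1$, the expectation is zero unless $\beta=0$. We exclude this case from now on. Define $\varphi:\Fp^E\to\Zp$ by substituting $y_e=\mathbf 1_{x_e=0}$ in $f$. We must bound the mean of $\psi(\varphi/p^a)$. Since $y_e^2=y_e$, we have
\begin{equation}\label{phi}
\varphi(x)=f_0+\sum_{\emptyset\neq J\subset E}p^{|J|-1}c_J\prod_{e\in J}\mathbf 1_{x_e=0},\qquad c_J\in\Zp.
\end{equation}
Modulo $p$, the number $c_J$ is the coefficient of $\prod_{e\in J}y_e$ in $f_{|J|}$. Write $\Delta_h\varphi(x)=\varphi(x+h)-\varphi(x)$, and let $(v_e)$ be the standard basis. From $(1+\Delta_h)^p=1$ we get
\begin{equation}\label{delta}
\Delta_h^p\in-p\Delta_h+p\Delta_h^2\,\bZ[\Delta_h].
\end{equation}

\subsection{Multilinear forms}

\begin{lem}\label{degree}
If $i\geq0$ and $s>i(p-1)$, then $\Delta_{h_1}\cdots\Delta_{h_s}\varphi\equiv0\pmod{p^i}$.
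\end{lem}

\begin{proof}
In the group ring $\bZ[\Fp^E]$, each $\Delta_h$ lies in the ideal generated by the $\Delta_{v_e}$. So it suffices to treat $\prod_e\Delta_{v_e}^{s_e}$ with $\sum s_e=s$. This operator kills the term $J$ of \eqref{phi} unless $s_e=0$ for all $e\notin J$. By \eqref{delta}, applying $\Delta_{v_e}^{s_e}$ to an integer-valued function gives values of valuation at least $s_e/(p-1)-1$. A surviving term therefore has valuation at least $|J|-1+s/(p-1)-|J|>i-1$.
\end{proof}

For $i\geq1$, put
\[\tau_i(h_1,\dots,h_{i(p-1)}):=p^{1-i}\Delta_{h_1}\cdots\Delta_{h_{i(p-1)}}\varphi(x)\bmod p.\]
By Lemma \ref{degree}, this is well defined and independent of $x$. It is symmetric, and it is multilinear because $\Delta_{h+h'}=\Delta_h+\Delta_{h'}+\Delta_h\Delta_{h'}$. For $i\geq2$, Lemma \ref{degree} and \eqref{delta} give the following identity (cf.\ \cite{TZ}):
\[\tau_i(\underbrace{h,\dots,h}_{p},h_2,h_3,\dots)=-\tau_{i-1}(h,h_2,h_3,\dots).\]
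Let $q:=p^a$, and extend the $\tau_i$ multilinearly to $\bF_q^E$. Write $x^{[m]}:=(x_e^m)_e$. Since $\tau_i$ is symmetric and the mixed multinomial coefficients of order $p$ vanish modulo $p$, the identity extends to
\begin{equation}\label{frob}
\tau_i(\underbrace{x,\dots,x}_{p},h_2,h_3,\dots)=-\tau_{i-1}(x^{[p]},h_2,h_3,\dots).
\end{equation}
This is an identity of polynomials in $x$ and the $h_j$.

\begin{lem}\label{diagonal}
Let $s=a(p-1)$. There are powers $n_1=1,n_2,\dots,n_{s-1}$ of $p$, with sum $L\leq(1-1/p)q$, such that for all $e$ we have the polynomial identity
\[\tau_a(x^{[n_1]},\dots,x^{[n_{s-1}]},v_e)=\pm\sum_{e'}\beta_{ee'}x_{e'}^L.\]
\end{lem}

\begin{proof}
We use induction on $a$. For odd $p$ the base case is $a=1$. Here $\varphi\equiv\text{const}-\sum\beta_{ee}x_e^{p-1}\pmod p$, so $\tau_1(h_1,\dots,h_{p-1})=\sum_e\beta_{ee}\prod_jh_{j,e}$. We take all $n_j=1$, so that $L=p-2$. For $p=2$ the base case is $a=2$. Here $\tau_2(v_e,v_e)=\tau_1(v_e)=\beta_{ee}$, and $\tau_2(v_e,v_{e'})=\bar c_{\{e,e'\}}=\beta_{ee'}$ for $e\neq e'$. We take $L=1$.

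To pass from $a$ to $a+1$, substitute $x^{[p]}$ for $x$. Then use \eqref{frob} to replace the first argument $x^{[p]}$ by $p$ copies of $x$. This multiplies $L$ by $p$.
\end{proof}

\subsection{Counting zeros}
The \textbf{bias} of an $s$-linear form $\tau$ over $\Fp$ is
\[\bias(\tau):=\bE\,\psi(\tau(h_1,\dots,h_s)/p)=\Prob(\tau(h_1,\dots,h_{s-1},\cdot)=0),\]
where the $h_j$ are independent and uniform. Lovett \cite[Theorem 1.5]{Lov} proved that $\bias(\tau+\tau')\geq\bias(\tau)\bias(\tau')$ for any two $s$-linear forms on the same space.

\begin{proof}[Proof of Theorem \ref{expsum}]
Let $\rho=\rk\beta$. Fix $h_1,\dots,h_{s-1}\in\bF_q^E$, and consider the equations
\[\tau_a(h_1+x^{[n_1]},\dots,h_{s-1}+x^{[n_{s-1}]},v_e)=0\qquad(e\in E)\]
in $x\in\bF_q^E$. By Lemma \ref{diagonal}, each equates $\sum_{e'}\beta_{ee'}x_{e'}^L$ with a polynomial of total degree less than $L$. Choose a nonsingular $\rho\times\rho$ submatrix of $\beta$, with column set $E'$, and fix the $x_e$ with $e\notin E'$. Linear combinations of the equations then express each $x_e^L$, $e\in E'$, as a polynomial of smaller total degree. So the functions on the solution set are spanned by the monomials with all exponents less than $L$, and there are at most $L^\rho$ solutions in $\bF_q^{E'}$.

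Thus a uniform $x$ is a solution with probability at most $(L/q)^\rho\leq e^{-\rho/p}$. If the $h_j$ are also independent and uniform, then so are the $h_j+x^{[n_j]}$. It follows that the $\Fp$-multilinear form $\Tr_{\bF_q/\Fp}\circ\,\tau_a$ on $\bF_q^E$ has bias at most $e^{-\rho/p}$.

Expand each argument in an $\Fp$-basis of $\bF_q$. This writes the last form as a sum of $a^s$ forms, each a scalar multiple of the original $\tau_a$ evaluated on one component of each argument. By Lovett's inequality, the original form satisfies $\bias(\tau_a)^{a^s}\leq e^{-\rho/p}$. Finally, $s$ applications of the Cauchy--Schwarz inequality give
\[|\bE\,\psi(\varphi(x)/p^a)|^{2^s}\leq\bE\,\psi(\Delta_{h_1}\cdots\Delta_{h_s}\varphi(x)/p^a)=\bias(\tau_a),\]
where $x$ and the $h_j$ are now uniform in $\Fp^E$. The theorem follows.
\end{proof}

\section{Proof of Lemma \ref{rank}}\label{even}

\begin{proof}[Proof of Lemma \ref{rank}]
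We may assume that $\nu$ is large. Put $s=\lfloor\nu/100\rfloor$. By Chernoff's bound, $|\cE|\geq2s$ with probability at least $1-e^{-\nu/8}$. Given any such size, we can generate $\cE$ by drawing $2s$ independent uniform points $(i_\alpha,j_\alpha)$ and then adding uniformly chosen new points. Let $\rho$ be the rank of $\beta$ restricted to the set of the first $2s$ points. Changing one point changes $\rho$ by at most $2$. McDiarmid's inequality \cite{McD} gives $\Prob(\rho\leq\bE\rho-x)\leq e^{-x^2/(4s)}$, so it suffices to show $\bE\rho\geq s/20$.

Let $\Theta$ be the $2s\times2s$ matrix with entries $\theta(j_\alpha,i_{\alpha'})$, and let $\rho'=\rk(I_{2s}+\Theta+\Theta^{\mathsf T})$. The $4s$ variables $i_\alpha,j_\alpha$ are independent. Hence the four $s\times s$ blocks $\Theta_{11},\Theta_{12},\Theta_{21},\Theta_{22}$ have the same distribution. We have $\rk(\Theta_{12}+\Theta_{21}^{\mathsf T})\leq\rho'$. Permuting $j_1,\dots,j_s$ cyclically preserves the joint distribution and fixes $\Theta_{21}$. It replaces $\Theta_{12}$ by $\Pi\Theta_{12}$, where $\Pi$ is the matrix of an $s$-cycle. Subtracting, we get $\bE\rk((\Pi-I_s)\Theta_{12})\leq2\bE\rho'$. As $\Pi-I_s$ has corank one, $\bE\rk\Theta_{12}\leq2\bE\rho'+1$. Therefore
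\[2s\leq\bE\rho'+2\,\bE\rk\Theta\leq\bE\rho'+8(2\bE\rho'+1),\]
so $\bE\rho'\geq(2s-8)/17$.

The expected number of points that repeat an earlier point is at most $2s^2/\nu\leq s/50$. Deleting their rows and columns from $I_{2s}+\Theta+\Theta^{\mathsf T}$ leaves the matrix that defines $\rho$. Thus $\bE\rho\geq(2s-8)/17-s/25\geq s/20$ for large $s$.
\end{proof}

\section{Visible codewords and proofs of the lower bounds}\label{lower}

We now determine which codewords the cokernel can detect. Let
\[\cB:=\{x=(x',x'')\in\bar M\times\bar M:x'\bar S=\bar Sx''\}.\]
This is an $\bar R$-algebra, and $T$ is a bimodule over it by $xY:=x'Y$ and $Yx:=Yx''$. Lifting $x',x''$ to $M$, we put
\[\partial x:=p^{-1}(x'S_0-S_0x'')\in T.\]
This does not depend on the lifts, is $\bar R$-linear, and satisfies $\partial(xy)=x\,\partial y+(\partial x)y$. For $x\in\cB^\times$, the map $S\mapsto x'S(x'')^{-1}$ preserves $S_0+pM$ and its Haar measure. On the class of $Y=(S-S_0)/p$ in $T$, it induces the action
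\[x*Y=xYx^{-1}+(\partial x)x^{-1}.\]

Fix a codeword $C$, write $\lambda=\lambda_C$, and consider the $\bar R$-subalgebra
\[\cA:=\{x\in\cB:\lambda(xY)=\lambda(Yx)\text{ for all }Y\in T\}.\]
For $x\in\cA^\times$ we have $\lambda(x*Y)=\lambda(Y)+\chi(x)$, where $\chi(x):=\lambda((\partial x)x^{-1})$. We call $C$ \textbf{visible} if $\chi$ vanishes on $\cA^\times$.

\begin{lem}\label{visible}
Let $C$ be a nonzero codeword.
\begin{enumerate}
\item $C$ is liftable if and only if $\lambda\circ\partial$ vanishes on $\cA$.
\item Suppose that $C$ is the leading codeword of a frequency of order $p^a$. If $a=1$, then $C$ is visible. If $a\geq2$, then $C$ is liftable.
\item If $C$ is visible and $B$ is any random matrix, then some deterministic lift $X_1$ of $A$ satisfies
\[D_2(X_1+pB)\geq\tfrac12p^{-2db^2}|\bE\,\psi(\tr(C\bar B)/p)|.\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\pi$ is surjective, every $S\in S_0+pM$ is congruent modulo $p^2$ to $(I+pu)(S_0+pY(B))(I+pv)$ for some $u,v,B$. So by Lemma \ref{tangent}, $C$ is liftable if and only if
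\begin{equation}\label{lift}
\lambda\text{ lifts to a linear map }M\to\bZ/p^2\bZ\text{ that kills }SM+MS\text{ for some }S\in S_0+pM.
\end{equation}
Fix one lift $\ell$ of $\lambda$. Write a general lift as $\ell+p\ell_1$, and write $S=S_0+pY$. The condition says that
\[p^{-1}\ell(x'S_0-S_0x'')+\ell_1(x'\bar S-\bar Sx'')+\lambda(x'Y-Yx'')=0\quad\text{in }\Fp\]
for all $(x',x'')\in\bar M\times\bar M$. As $\ell_1$ and $Y$ vary, the sum of the last two terms runs through a space of linear functionals whose common kernel is $\cA$. So there is a solution if and only if the first term vanishes on $\cA$, where it equals $\lambda(\partial x)$.

(2) If $a=1$, the substitution given by $x\in\cA^\times$ shows that $\hat\Phi(\xi)=\psi(-\chi(x)/p)\hat\Phi(\xi)$. Hence $\chi(x)=0$.

Let $a\geq2$ and $\xi=\ell/p^a$. For $u,v\in M$, the substitution $S\mapsto(I+p^{a-1}u)S(I+p^{a-1}v)$ preserves $\Phi$ and the Haar measure on $S_0+pM$. It adds $p^{-2}\ell(uS+Sv+p^{a-1}uSv)$ to $\xi(Y)$. Since $\hat\Phi(\xi)\neq0$, there is an $S$ with
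\[\bE_{u,v}\,\psi\big(p^{-2}\ell(uS+Sv+p^{a-1}uSv)\big)\neq0.\]
Averaging first over $u$, we find $v_0$ such that $\ell$ kills $MS(I+p^{a-1}v_0)$ modulo $p^2$. Averaging first over $v$, we find $u_0$ such that $\ell$ kills $(I+p^{a-1}u_0)SM$ modulo $p^2$. Then $(I+p^{a-1}u_0)S(I+p^{a-1}v_0)$ satisfies \eqref{lift}.

(3) Define $\Psi:T\to\mathbb C$ by $\Psi(Y)=|\cB^\times|^{-1}\sum_{x\in\cB^\times}\psi(\lambda(x*Y)/p)$. Suppose that $S_0+pY$ and $S_0+pY'$ have isomorphic cokernels modulo $p^2$. Then they are equivalent over $R/p^2R$, so $Y$ and $Y'$ lie in one $\cB^\times$-orbit of $T$. Hence $\Psi(\pi(\bar B))$ is a function of $\cok(P(X_0+pB))\otimes\bZ/p^2\bZ$. It has absolute value at most $1$, and its mean for the Haar lift is $0$.

The coefficient of $\psi(\lambda/p)$ in $\Psi$ comes from the terms $x\in\cA^\times$. Since $C$ is visible, it equals $\gamma:=|\cA^\times|/|\cB^\times|\geq p^{-2db^2}$. For $H$ uniform in $\M_n(\Fp)$, we get
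\[\bE_H\big[\psi(-\tr(CH)/p)\,\bE_B\Psi(\pi(H+\bar B))\big]=\gamma\,\bE\,\psi(\tr(C\bar B)/p).\]
So some $H$ satisfies $|\bE_B\Psi(\pi(H+\bar B))|\geq\gamma|\bE\,\psi(\tr(C\bar B)/p)|$. Take $X_1=X_0+p\tilde H$ for a lift $\tilde H$ of $H$.
\end{proof}

\begin{lem}\label{compare}
If $P$ factors fully, then every codeword is liftable and visible. If $b<p$, then a codeword is liftable if and only if it is visible.
\end{lem}

\begin{proof}
Suppose that $P$ factors fully. Then the invariant factors have monic lifts $Q_1\mid\dots\mid Q_b\mid P$. Write $S_0=S_1+pY_0$ with $S_1=\diag(Q_1,\dots,Q_b)$. For $x\in\cB$, the $(i,j)$-entry of $x'S_1-S_1x''$ lies in both $Q_{\min(i,j)}R$ and $pR$. Since $R/Q_{\min(i,j)}R$ has no $p$-torsion, it lies in $pQ_{\min(i,j)}R$. Hence $\partial x=xY_0-Y_0x$ in $T$. It follows that $\lambda\circ\partial=0$ on $\cA$ and $\chi=0$ on $\cA^\times$.

Now suppose $b<p$. For $x\in\cA$, define an additive map $\omega:\bar R[z]\to\Fp$ by
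\[\omega(\sigma):=\lambda((\partial x)\sigma(x))=\lambda(\sigma(x')\,\partial x).\]
It kills the multiples of the characteristic polynomial of $x'$, which is monic of degree $b$. Denote the derivative in $z$ by a dot. The Leibniz rule and the definition of $\cA$ give
\begin{equation}\label{chain}
\lambda\big(\partial(\phi(x))\,\sigma(x)\big)=\omega(\dot\phi\,\sigma)\qquad(\phi,\sigma\in\bar R[z]).
\end{equation}

Let $C$ be liftable and $x\in\cA^\times$. Write $x^{-1}=\sigma(x)$. Modulo the characteristic polynomial, $\sigma$ is congruent to a polynomial of degree less than $b$. As $b<p$, that polynomial is a derivative $\dot\phi$. Thus $\chi(x)=\omega(\dot\phi)=\lambda(\partial(\phi(x)))=0$.

Conversely, let $C$ be non-liftable, so that $\lambda\circ\partial\neq0$ on $\cA$. Every element of $\cA$ is the sum of a nilpotent element and an element $y$ with $y^q=y$, for some power $q>1$ of $p$. For the latter, \eqref{chain} gives $\lambda(\partial y)=\lambda(\partial(y^q))=0$. So we can choose a nilpotent $x$ with $\omega(1)\neq0$.

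Let $\mathfrak n$ be the nilradical of $\bar R$, and take $i\geq0$ maximal with $\omega(\mathfrak n^i[z])\neq0$. The characteristic polynomial of $x'$ is $z^b$ modulo $\mathfrak n$, so $\omega(\mathfrak n^iz^j)=0$ for $j\geq b$. Take $j<b$ maximal such that $\omega(rz^j)\neq0$ for some $r\in\mathfrak n^i$. Expand $(1+rx^{j+1})^{-1}$ as a finite geometric series. By \eqref{chain} and the maximality of $j$,
\[\chi(1+rx^{j+1})=(j+1)\,\omega(rz^j)\neq0.\]
So $C$ is not visible.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{main}(2), \ref{ramified}, \ref{general}(3), and Corollary \ref{criterion}]
Let $B=\sum z_eH_e$, where the $z_e\in\{0,1\}$ are independent with means $\ep_e\leq1/3$. Then
\[|\bE\,\psi(\tr(C\bar B)/p)|\geq\prod_{e\in\supp(C)}(1-2\ep_e)\geq\exp\Big(-4\sum_{e\in\supp(C)}\ep_e\Big).\]
In each of the three theorems, the codeword attaining the minimum is visible by Lemma \ref{compare}. Since $D_k\geq D_2$, Lemma \ref{visible}(3) gives the lower bounds. If $b<p$, all leading codewords are liftable by Lemmas \ref{visible}(2) and \ref{compare}. So \eqref{fourier} and \eqref{each} give the upper bound in Theorem \ref{ramified}.

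In Corollary \ref{criterion}, (1) implies (2) by Theorem \ref{main}(1) and \eqref{pointwise}, and (2) clearly implies (3). If (3) holds, then $D_\infty(X_n)\to0$ for all $\ep_n$-balanced lifts, and Theorem \ref{main}(2) gives (1).
\end{proof}

\section{Proof of Theorem \ref{unbounded}}\label{last}

Suppose that the condition fails for $Q$. Then both $\dim\ker\bar Q(A_n)$ and $w_Q(A_n)$ are bounded along a subsequence. Since $\cok(P(X))$ determines $\cok(Q(X))$, Theorem \ref{main}(2) for $Q$ shows that universality fails. It remains to prove sufficiency. We mostly suppress $n$.

\subsection{Reduction to a mixed Fourier estimate}
It is enough to find, in any subsequence, a further subsequence along which $D_\infty\to0$. So we may assume that $P=P_0P_1\cdots P_l$, where
\begin{itemize}
\item $\cok(\bar P_0(A))$ is a fixed module $N_0$, and $w_{P_0}(A)\to\infty$ (we allow $P_0=1$);
\item for $j\geq1$, the reduction $\bar P_j$ is irreducible, and the dimension $r_j$ of $\cok(\bar P_j(A))$ over $\kappa_j:=\Fp[t]/(\bar P_j)$ tends to infinity;
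\item $r_1\leq\dots\leq r_l$.
\end{itemize}
By Corollary \ref{criterion} we may assume $l\geq1$. From now on, $Y(B)$, frequencies, and codewords refer to $P_0$.

For $j\geq1$, the ring $R_j:=\Zp[t]/(P_j)$ is a DVR with uniformizer $p$. In \S\ref{lin} applied to $P_j$ we have $\bar S=0$. Thus $\cok(P_j(X))\simeq\cok(pW_j)$, where
\begin{equation}\label{W}
W_j=W_j^0+U_jB(I+p\Gamma_jB)^{-1}V_j\in\M_{r_j}(R_j).
\end{equation}
Here $\bar U_j$ has rank $r_j$, and the columns of $\bar V_j$ form a basis of $\ker(A-tI)\subset\kappa_j^n$.

As $m\to\infty$, the cokernel of a Haar-random element of $\M_m(R_j)$ converges in total variation to the Cohen--Lenstra distribution $\mathrm{CL}_j$ on finite $R_j$-modules (\cite{CL,FW}, \cite[Theorem 3.1]{CH}). We claim that the tuple $(\cok(P_0(X)),\cok(W_1),\dots,\cok(W_l))$ converges in total variation to $\mu_{N_0}\times\prod_j\mathrm{CL}_j$. This suffices, because the tuple determines $\cok(P(X))$ and the Haar lift is itself $\ep$-balanced.

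Fix $k$. Let $F$ be a $[0,1]$-valued function of the modules $\cok(W_j)\otimes\bZ/p^k\bZ$, and let $\xi$ be zero or a frequency. By the Fourier expansion of \S\ref{upper} and Nakayama's lemma, the claim follows once we show, for every $k$ and uniformly in $F$ and $\xi$, that
\begin{equation}\label{goal}
\bE\big[F\cdot\psi(\xi(Y(B)))\big]=\mathbf 1_{\xi=0}\,\bE_{\mathrm{CL}}F+o(1).
\end{equation}

\subsection{Conditioning on all but a few rows}
Let $J$ be a set of $m$ row indices, and let $B_J$ be the corresponding $m\times n$ submatrix. Write $B=B^\circ+\iota B_J$, where $\iota$ is the $n\times m$ inclusion matrix. Direct multiplication gives
\begin{equation}\label{rows}
UB(I+p\Gamma B)^{-1}V=UB^\circ(I+p\Gamma B^\circ)^{-1}V+U^\circ B_J(I+p\Gamma^\circ B_J)^{-1}V^\circ,
\end{equation}
where $U^\circ=U(I+pB^\circ\Gamma)^{-1}\iota$, $V^\circ=(I+p\Gamma B^\circ)^{-1}V$, and $\Gamma^\circ=(I+p\Gamma B^\circ)^{-1}\Gamma\iota$. Put
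\[k_j:=\rk(\bar U_j\iota),\qquad\Lambda_j:=\{v\in\kappa_j^{r_j}:\bar W_jv\in\mathrm{im}(\bar U_j\iota)\},\qquad s_j:=\dim\Lambda_j\geq k_j.\]
The space $\Lambda_j$ depends only on $B^\circ$.

\begin{lem}\label{second}
The following hold for each $j\geq1$.
\begin{enumerate}
\item There are matrices $W_j'',U_j',\Gamma_j',V_j'$, depending only on $B^\circ$, such that $W_j$ has the same cokernel as
\[W_j':=W_j''+U_j'B_J(I+p\Gamma_j'B_J)^{-1}V_j'\in\M_{s_j}(R_j).\]
Moreover, $\bar U_j'$ has rank $k_j$, and the columns of $\bar V_j'$ form a basis of $\bar V_j\Lambda_j$.
\item $\Prob(s_j>s)\leq\ep^{-1}(1-\ep)^s$ for every integer $s\geq k_j$.
\item $\Prob(v\in\Lambda_j)\leq(1-\ep)^{r_j-k_j}$ for every nonzero $v\in\kappa_j^{r_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{rows}, we have $W_j=W^\circ+U^\circ\hat BV^\circ$ with $\hat B=B_J(I+p\Gamma^\circ B_J)^{-1}$. After row operations, the first $r_j-k_j$ rows of $U^\circ$ are divisible by $p$. The same rows of $\bar W^\circ$ then have kernel $\Lambda_j$, so $r_j-s_j$ of them are independent. Using these as pivot rows, we reach
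\[W^\circ=\diag(I_{r_j-s_j},W_j''),\qquad U^\circ=\begin{bmatrix}pU''\\U_j'\end{bmatrix},\qquad V^\circ=[V''\ \ V_j'],\]
where $\bar U_j'$ and $\bar V_j'$ are as stated. The Schur complement of the top-left block of $W_j$ is now $W_j''+U_j'\hat B(I+pV''U''\hat B)^{-1}V_j'$. This equals $W_j'$ with $\Gamma_j'=\Gamma^\circ+V''U''$.

For (2) and (3) we use Odlyzko's observation \cite{Odl}. Suppose that a vector has independent coordinates, none of which takes any value with probability more than $1-\ep$. Then it lies in a given affine subspace of codimension $i$ with probability at most $(1-\ep)^i$, because on that subspace some $i$ coordinates are determined by the others. Part (3) is this fact for the vector $\bar B\bar V_jv$.

For (2), choose a basis of $\kappa_j^{r_j}$ among the columns of $\bar U_j$, with its last $k_j$ members indexed by $J$. Condition on the rows of $B$ whose indices do not occur in this basis. In this basis the rows of $\bar W_j$ are independent, and each is a constant plus a row of $\bar B\bar V_j$. If $s_j>s$, the first $r_j-s$ of them are linearly dependent. This has probability at most $\sum_{i>s}(1-\ep)^i$.
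\end{proof}

Put $\cK_j:=\ker\bar P_j(A)\subset\Fp^n$ for $j\geq0$. The sum of these spaces is direct. For $j\geq1$, the coordinatewise trace gives a map $v\mapsto\Tr(\bar V_jv)$ from $\kappa_j^{r_j}$ to $\cK_j$. It is injective, because the Galois conjugates of a nonzero $\bar V_jv$ are eigenvectors of $A$ with distinct eigenvalues.

\begin{lem}\label{deloc}
Suppose that $m$ is bounded, and fix $h\geq1$. With probability $1-o(1)$, every vector $x_0+\sum_{j\geq1}\Tr(\bar V_jx_j)$ with $x_0\in\cK_0$, $x_j\in\Lambda_j$, and $(x_1,\dots,x_l)\neq0$ has more than $h$ nonzero coordinates.
\end{lem}

\begin{proof}
Let $j$ be the largest index with $x_j\neq0$. The vector lies in $\cK_0\oplus\dots\oplus\cK_j$, which has dimension $O(r_j)$. This space projects injectively to some $O(r_j)$ coordinates. So it contains $O(r_j^h)$ vectors with at most $h$ nonzero coordinates. Each of them determines $x_j$. By Lemma \ref{second}(3), the probability of failure is at most $\sum_jO(r_j^h)(1-\ep)^{r_j-m}=o(1)$.
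\end{proof}

Now condition on a $B^\circ$ for which $m$ and all $s_j$ are bounded. Expand $F$, as a function of $(W_j')_j$, in the characters $\eta=(\eta_j)_j$ of $\prod_j\M_{s_j}(R_j/p^kR_j)$. There are boundedly many terms, with coefficients of absolute value at most $1$. If $(\xi,\eta)$ has order $p^a>1$, then by \eqref{rows} and Lemma \ref{second}(1),
\[\xi(Y(B))+\sum_j\eta_j(W_j')=f(B_J)/p^a\]
for an admissible $f$. Its part $f_2$ is a quadratic form in boundedly many linear forms, namely the $\Zp$-coordinates of $B_J\Gamma^\circ$, $B_JV^\circ$ (for $P_0$), $B_J\Gamma_j'$, and $B_JV_j'$. Modulo $p$ we have $f_1(B_J)=\tr(\Omega\bar B_J)$, where
\begin{equation}\label{Omega}
\Omega=C\iota+\sum_{j\geq1}\Tr(\bar V_j'\,\Xi_j\bar U_j').
\end{equation}
Here $C$ is the leading codeword of $\xi$ if $\xi$ has order $p^a$, and $C=0$ otherwise. The matrix $\Xi_j\in\M_{s_j}(\kappa_j)$ represents $p^{a-1}\eta_j$, so it is nonzero exactly when $\eta_j$ has order $p^a$. By \eqref{lowrank}, the conditional expectation of this term tends to zero as the weight of $\Omega$ tends to infinity.

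\subsection{End of the proof}

\begin{proof}[Proof of \eqref{goal}]
\emph{Step 1.} Suppose that $\xi$ has order $p^a>1$ and that $F$ depends only on the cokernels modulo $p^{a-1}$. The leading codeword $C$ has rank at most $\dim N_0$. If all its rows and columns have at most $h$ nonzero entries, then its weight is at most $h^2\dim N_0$. Since its weight tends to infinity, so does the weight of some row or column.

We may assume that this is a column, say the $i$-th. Indeed, transposition preserves the shape of \eqref{Y} and \eqref{W}, which is all that Lemma \ref{second} uses, and it preserves cokernels of square matrices over a DVR. Take $J=\{i\}$. Only characters with $p^{a-1}\eta=0$ occur, so $\Omega=C\iota$ in every term. Hence for each $s\geq1$, the conditional expectation is $o(1)$ on the event $\max_js_j\leq s$. The complement has probability at most $l\ep^{-1}(1-\ep)^s$. Letting $s\to\infty$ proves \eqref{goal} in this case.

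\emph{Step 2.} In general, fix $s$. For large $n$, choose $J$ with $m\leq ls$ and $k_j\geq s$ for all $j$. Outside an event of probability at most $l\ep^{-1}(1-\ep)^s$, we have $s_j=k_j$ for all $j$, so that each $\bar U_j'$ has full row rank. Consider a term in which $\eta\neq0$ and the order of $\eta$ is at least that of $\xi$. Then some $\Xi_j\bar U_j'$ is nonzero, so some column of \eqref{Omega} is a vector of the kind in Lemma \ref{deloc}. All such terms therefore contribute $o(1)$.

If $\xi=0$, the only remaining term is the Haar mean of $F$ over $\prod_j\M_{k_j}(R_j)$. It tends to $\bE_{\mathrm{CL}}F$ as $s\to\infty$.

If $\xi$ has order $p^a>1$, the remaining terms add up to $\tilde F\cdot\psi(\xi(Y(B)))$, where $\tilde F$ is the average of $F$ over residue classes of $(W_j')_j$ modulo $p^{a-1}$. This function does not depend on $B^\circ$ and is invariant under row and column operations. By the Smith normal form, it is a function of the modules $\cok(W_j)\otimes\bZ/p^{a-1}\bZ$, which we extend by zero to all other tuples of modules. Step 1 applies to $\tilde F$.

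In both cases, letting $n\to\infty$ and then $s\to\infty$ gives \eqref{goal}. This completes the proof of Theorem \ref{unbounded}.
\end{proof}

\end{document}
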